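\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Redundant syzygies of Veronese surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the graded Betti numbers of the projective plane embedded by the forms of degree $d$. In almost every degree two of them are non zero, and the Hilbert function only gives their difference. We prove that, away from the middle and the ends of the resolution, the ratio of the smaller to the larger lies between $e^{-Cd}$ and $e^{-cd}$. This yields a closed formula for the larger one with an exponentially small relative error, of optimal order. A second application is to the Boij--S\"oderberg decomposition, whose coefficients concentrate exponentially around a single pure table.
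\end{abstract}

The syzygies of very positive embeddings have been studied intensively since the work of Green \cite{Gr}. For a curve of large degree, the resolution is linear except for a bounded number of steps, so almost all the Betti numbers can be read from the Hilbert function. Ottaviani and Paoletti \cite{OP} for Veronese varieties, and then Ein and Lazarsfeld \cite{EL} in general, found that this fails in higher dimension: several rows of the Betti table are non zero along almost the whole resolution. The numbers which cancel in the Hilbert series are often called redundant.

Ein and Lazarsfeld asked for the asymptotic behaviour of the Betti numbers and of the Boij--S\"oderberg decomposition. For curves, answers were given by Ein, Erman and Lazarsfeld \cite{EEL} and by Erman \cite{Er}. The first case where redundancy matters is the Veronese surface. Here one knows exactly which entries vanish, and the tables have been computed for small degrees \cite{CCDL}, \cite{BEGY}, the second paper examining the amount of redundancy experimentally.

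Our aim is to determine this amount for large degree. The Betti numbers are exponentially large in $d^2$, which is the order of the area of the Newton triangle. We show that the redundant proportion is exponentially small in its perimeter $d$, and no smaller. The main difficulty is the precision required. Upper bounds on Betti numbers usually come from degenerations, and these create new syzygies along the loci where the surface breaks, so the estimates they give are only polynomial. To go further, we show that a family of syzygies which is not exponentially small generates a very large one after a small twist. This relies on concentration of measure in the discrete cube, applied to leading monomials.

\section{Statements of the results}

Let $V$ be the space of complex forms of degree $d$ in $x,y,z$, and $N=\dim V=\binom{d+2}{2}$. Let $R=\bigoplus_q H^0(\Pp^2,\Oo(qd))$. Its Betti numbers over $\operatorname{Sym}V$ are
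$$k_{p,q}=\dim \operatorname{Tor}_p(R,\C)_{p+q}.$$
The ring $R$ is Cohen--Macaulay of codimension $N-3$, and $k_{p,q}=0$ for $p\geqslant1$ unless $q=1$ or $2$. Both $k_{p,1}$ and $k_{p,2}$ are non zero when $3d-2\leqslant p\leqslant N-d-2$, cf.\ \cite{Gr}, \cite{OP}, \cite{EL}. Since the $h$-vector of $R$ is $(1,N-3,N-3d)$, we have $k_{p,1}-k_{p-1,2}=\chi_p$, where
$$\chi_p=(N-3)\binom{N-3}{p}-\binom{N-3}{p+1}-(N-3d)\binom{N-3}{p-1}.$$
When $d\to\infty$ and $p/N\to t\in(0,1)$, this gives
\begin{equation}\label{eq:chi}
\chi_p=N\binom Np\bigl((1-t)^2(1-2t)+o(1)\bigr).
\end{equation}

\begin{theo}\label{theo:main}
For any $\ep>0$ there exist $c,C>0$ such that the following holds when $d$ is large. If $\ep\leqslant p/N\leqslant1-\ep$ and $|p/N-1/2|\geqslant\ep$, then
$$e^{-Cd}\binom Np\leqslant\min(k_{p,1},k_{p-1,2})\leqslant e^{-cd}\binom Np .$$
The minimum is $k_{p-1,2}$ if $p<N/2$, and $k_{p,1}$ if $p>N/2$.
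\end{theo}

The lower bound follows from classical constructions, and our contribution is the upper bound. Together with (\ref{eq:chi}), the theorem has the following immediate consequence.

\begin{cor}\label{cor:formula}
Under the same assumptions,
\begin{align*}
k_{p,1}&=\chi_p\bigl(1+O(e^{-cd})\bigr) &&\text{if } p<N/2,\\
k_{p-1,2}&=-\chi_p\bigl(1+O(e^{-cd})\bigr) &&\text{if } p>N/2.
\end{align*}
In both cases the relative error is at least $e^{-2Cd}$.
\end{cor}

By the theorem of Eisenbud and Schreyer \cite{ES}, the Betti table of $R$ is a non negative combination of pure tables of codimension $N-3$. The degree sequences which can occur are the sets $\{0,\dots,N-1\}\setminus\{1,u\}$ with $2\leqslant u\leqslant N-1$. Normalise these pure tables to have the same multiplicity $d^2$ as $R$. Their coefficients $\mu_d(u)$ then form a probability measure.

\begin{cor}\label{cor:BS}
For any $\ep\in(0,1/2)$ there exist $c,C>0$ such that for large $d$
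$$e^{-Cd}\leqslant\mu_d\bigl(\{u:\ |u/N-1/2|\geqslant\ep\}\bigr)\leqslant e^{-cd}.$$
\end{cor}

These results will be deduced from an estimate for the kernel $M$ of the evaluation map $V\otimes\Oo\to\Oo(d)$.

\begin{theo}\label{theo:H1}
For any $\ep>0$ there exists $c>0$ such that, for $d$ large, $b\leqslant0$ and $1/2+\ep\leqslant p/(N-1)\leqslant1-\ep$,
$$h^1\bigl(\Pp^2,\La^pM(b)\bigr)\leqslant e^{-cd}\binom{N-1}{p}.$$
\end{theo}

\begin{rem}
We do not identify the constant in the exponent, and we do not treat the window $p=N/2+o(N)$. The proof uses the symmetries of $\Pp^2$, so the same question for an arbitrary smooth surface, or in higher dimension, is left open. \qed
\end{rem}

Here is an outline of the proof. In Section \ref{sec:first} we cut the Newton triangle into thin rectangles. This gives a bound with $d^{9/8}$ in place of $e^{-cd}$, valid for a twist $b$ proportional to $d$. We then restrict the cohomology classes to a line. Their leading terms attach to each subset $S$ of a set with $N-1$ elements a subspace $U_b^S$ of the $H^1$ of a line bundle on $\Pp^1$. In Section \ref{sec:move} we construct sections of $\La M$ which modify $S$ in many places at the price of a small increase of $b$. By concentration of measure, the spaces $U^S_b$ therefore grow only near a few values of $b$ which do not depend on $S$. Between these values, multiplication by a linear form is bijective up to a tiny error. In Section \ref{sec:exp} we show that this is incompatible with the action of $GL_2$, unless the whole space is tiny.

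\section{Koszul cohomology and leading terms}\label{sec:prelim}

Until the end of Section \ref{sec:exp}, we fix $\ep>0$ and a number $t\in[1/2+\ep,1-\ep]$. The constants $c,C>0$ depend only on $\ep$ and may change from line to line.

Let $L$ be a globally generated line bundle on a projective variety, $V=H^0(L)$, and $M$ the kernel of $V\otimes\Oo\to L$. We have exact sequences
\begin{equation}\label{eq:wedge}
0\to\La^pM\to\La^pV\otimes\Oo\to\La^{p-1}M\otimes L\to0 .
\end{equation}
So if $L'$ is a line bundle with $H^1(L')=0$, then $H^1(\La^pM\otimes L')$ is the middle homology of the Koszul complex
\begin{equation}\label{eq:koszul}
\La^pV\otimes F_0\to\La^{p-1}V\otimes F_1\to\La^{p-2}V\otimes F_2,\qquad F_q=H^0(L'\otimes L^q).
\end{equation}
We treat all $p$ at the same time. The \emph{mass} of a graded space $G=\bigoplus G_p$ associated with $V$ is
$$\|G\|=\sum_p t^p(1-t)^{\dim V-1-p}\dim G_p .$$
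It does not change if we replace $V$ by $V\oplus W$ and $G$ by $G\otimes\La W$. The middle term of (\ref{eq:koszul}) has mass at most $C\dim F_1$.

Let $I$ be a finite set. A total order on its subsets is \emph{additive} if it compares the sums $\sum_{i\in S}\varpi(i)$ lexicographically, for some $\varpi:I\to\R^k$. Consider a space $\bigoplus_{S\subset I}G_S\,v_S$, graded by $|S|$, and a graded subspace $U$. The \emph{initial space} $U^S\subset G_S$ consists of the coefficients of $v_S$ in the homogeneous elements of $U$ which involve no subset larger than $S$. Then
$$\dim U_p=\sum_{|S|=p}\dim U^S .$$
In our applications, $v_S$ is the exterior product of vectors $v_i$, $i\in S$. By additivity, the exterior product with $v_T$ and the contraction of a $v_i$ preserve the order of the terms which they do not kill.

Finally we need some facts on the projective line. Let $\Pol_m$ be the space of binary forms of degree $m$ in $y,z$, and $E_m=H^1(\Pp^1,\Oo(-m))$. For an effective divisor $D$, let $\langle D\rangle\subset E_m$ be the kernel of the multiplication by the equation of $D$. It is the image of the principal parts with poles bounded by $D$, and has dimension $\deg D$ when $\deg D\leqslant m-1=\dim E_m$. A form which vanishes at no point of $D$ maps $\langle D\rangle$ onto $\langle D\rangle$. Any $m-1$ of the lines $\langle P\rangle$, $P\in\Pp^1$, are independent. So a general linear form is injective on any given proper subspace of $E_m$, and for any subspace $W\subset E_m$
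\begin{equation}\label{eq:growth}
\dim(\Pol_k\cdot W)\geqslant\min(\dim W,\ \dim E_{m-k}).
\end{equation}

Let $M_r$ be the kernel bundle of $\Oo_{\Pp^1}(r)$. Choose distinct points $P_1,\dots,P_r$ with equations $\la_1,\dots,\la_r$, and set $f_j=\prod_{i\neq j}\la_i$. The sections
\begin{equation}\label{eq:frame}
v_j=(f_jy)\otimes z-(f_jz)\otimes y,\qquad j=1,\dots,r,
\end{equation}
form a frame of $M_r(1)$. The evaluation at $P_i$, seen as a linear form on $\Pol_r$, kills $v_j$ for $j\neq i$ and sends $v_i$ to a non zero multiple of $\la_i$.

\section{First estimates}\label{sec:first}

Since $2t-1\geqslant2\ep$, we can choose $\beta_0\in(0,1/10)$, depending only on $\ep$, such that
\begin{equation}\label{eq:beta}
t-\beta-\frac{t(1-t)}{t-\beta}\geqslant\ep\qquad\text{for }0\leqslant\beta\leqslant\beta_0 .
\end{equation}
We set $B=\lfloor\beta_0d\rfloor$ and $\beta=B/d$, so that $\beta\in[\beta_0/2,\beta_0]$ for large $d$.

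We start with thin rectangles. The proof combines the idea of the Grauert--M\"ulich theorem with the double counting of the local LYM inequality.

\begin{prop}\label{prop:rect}
Let $M_Y$ be the kernel bundle of $\Oo(r,n)$ on $Y=\Pp^1\times\Pp^1$. Assume that $r\asymp n^{7/8}$, $b_1=\beta r+O(1)$ and $b_2=\beta n+O(1)$. Then for $n$ large,
$$\|H^1(Y,\La M_Y(b_1,b_2))\|\leqslant1 .$$
\end{prop}

\begin{proof}
Let $\pi$ be the second projection. We have an exact sequence
$$0\to\pi^*M'\to M_Y\to M_r\boxtimes\Oo(n)\to0,$$
where $M'=\Pol_r\otimes M_n\simeq\Oo(-1)^\nu$ and $\nu=n(r+1)$. It splits locally over the base of $\pi$. So the direct images of $\La^pM_Y(b_1,b_2)$ are vector bundles, and they are filtered by the number $s$ of factors in $M'$. Writing $j=p-s$, the graded pieces of the $i$-th direct image are
$$H^i(\Pp^1,\Oo(b_1-j))\otimes\Oo(\delta)^{\binom rj\binom\nu s},\qquad \delta=\delta(j,s)=b_2+nj-s .$$
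In the mass, $j$ and $s$ are weighted by independent binomial laws with means $tr$ and $t\nu$. So for any fixed $\theta>0$, the pieces with $|j/r-t|>\theta$ or $|s/\nu-t|>\theta$ contribute $O(e^{-cr})$ to any sum whose terms are polynomially bounded in $n$. The direct image with $i=0$ only involves $j\leqslant b_1$, so its cohomology has mass $O(e^{-cr})$. By the Leray sequence, it remains to bound $\|H^0(\Hh)\|$, where $\Hh=R^1\pi_*\La M_Y(b_1,b_2)$.

Let $\Hh^a\subset\Hh$ be the sum of the line bundles of degree at least $a$ in a splitting of $\Hh$. Let $m_a(j,s)$ be the rank of its graded piece $(j,s)$ for the induced filtration, multiplied by $t^{j+s}(1-t)^{r+\nu-j-s}$. Put $\rho(a)=\sum m_a(j,s)$. Then $m_{a-1}\geqslant m_a$ and $\rho(a)\leqslant r$. A subsheaf of a sum of copies of $\Oo(\delta)$ has slope at most $\delta$, hence
\begin{equation}\label{eq:degree}
a\rho(a)\leqslant\sum m_a(j,s)\,\delta(j,s).
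\end{equation}

Contraction with a linear form on $H^0(\Oo(r,n))$ is an endomorphism of $\Hh$, so it preserves $\Hh^a$. Exterior product with a section of $M'(1)$ maps $\Hh^a$ to $\Hh^{a-1}(1)$. Take a general point of the base. Using the frame (\ref{eq:frame}) and a basis of the fibre of $M'$, the fibre of $\Hh$ is
$$\bigoplus E_{|J|-b_1}\,v_J\wedge v_S,\qquad J\subset\{1,\dots,r\},\quad S\subset\{1,\dots,\nu\}.$$
Choose an additive order in which a smaller $|S|$ always gives a larger term. The initial spaces $G_a^{J,S}$ of the fibre of $\Hh^a$ then compute the ranks of its graded pieces. The two operations above give
\begin{equation}\label{eq:exchange}
\la_i\,G_a^{J,S}\subset G_{a-1}^{J\setminus i,\;S\cup\alpha},\qquad i\in J,\ \alpha\notin S .
\end{equation}

Let $|J|=j$, and let $G$ be a subspace of $E_{j-b_1}\neq0$. If $G$ is proper, it contains at most $\dim G$ of the lines $\langle P_i\rangle$. If not, each $\la_iG$ has dimension $\dim G-1$. In both cases
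$$\sum_{i\in J}\dim\la_iG\geqslant j\Bigl(1-\frac1{j-b_1-1}\Bigr)\dim G .$$
Now take dimensions in (\ref{eq:exchange}) and sum with the weights defining the mass. A pair of subsets with cardinalities $(j,s)$ appears at most $(r-j)s$ times on the right. So $\sum m_a\Gamma\leqslant\sum m_{a-1}A$, where
$$\Gamma=j(\nu-s)\Bigl(1-\frac1{j-b_1-1}\Bigr),\qquad A=(r-j)s .$$
Since $0\leqslant A\leqslant rn(r+1)$, it follows that
\begin{equation}\label{eq:count}
\sum m_a\,\frac{\Gamma-A}{r+1}\leqslant rn\bigl(\rho(a-1)-\rho(a)\bigr).
\end{equation}
On the other hand,
$$\frac{\Gamma-A}{r+1}=\delta(j,s)-b_2+\frac s{r+1}-\frac{j}{j-b_1-1}\cdot\frac{\nu-s}{r+1}.$$
By (\ref{eq:beta}), this is at least $\delta(j,s)+\ep n/2$ when $j/r$ and $s/\nu$ are close enough to $t$. So (\ref{eq:degree}) and (\ref{eq:count}) imply
$$(a+\ep n/2)\rho(a)\leqslant rn\bigl(\rho(a-1)-\rho(a)\bigr)+O(e^{-cr}).$$
For $a\geqslant-\ep n/4$ we get $(1+\frac{\ep}{4r})\rho(a)\leqslant\rho(a-1)+O(e^{-cr})$. By iteration, $\rho(0)\leqslant re^{-cn/r}+O(ne^{-cr})$. Since the summands of $\Hh$ have degree $O(nr)$, we have $\|H^0(\Hh)\|\leqslant Cnr\rho(0)$, which tends to $0$.
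\end{proof}

From now on $M$ is the kernel bundle of $\Oo_{\Pp^2}(d)$.

\begin{prop}\label{prop:first}
We have $\|H^1(\Pp^2,\La M(B))\|\leqslant Cd^{9/8}$.
\end{prop}

\begin{proof}
Let $Q\subset\R^2$ be a bounded convex set. Let $V(Q)$ and $F_q(Q)$ be spanned by the Laurent monomials with exponents in $Q$ and $(q+\beta)Q$ respectively. Denote by $K(Q)$ the corresponding complex (\ref{eq:koszul}), and by $h(Q)$ the mass of its middle homology. We have to estimate $h$ for the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$.

Suppose that a line $\{u_1=\xi\}$, with $\xi$ irrational, cuts $Q$ into $Q'$ and $Q''$. We claim that
$$h(Q)\leqslant h(Q')+h(Q'').$$
This is the usual toric degeneration. Give the weight $(u_1-\xi)_+$ to a monomial of $V(Q)$ with exponent $u$, and the weight $(u_1-(q+\beta)\xi)_+$ to a monomial of $F_q(Q)$. The differential does not increase the total weight. It preserves it exactly when the two monomials which are multiplied lie on the same side. So the associated graded complex is
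$$\bigl(K(Q')\otimes\La V(Q'')\bigr)\oplus\bigl(K(Q'')\otimes\La V(Q')\bigr).$$
Its homology is at least as large as that of $K(Q)$, which proves the claim. The same holds for horizontal cuts.

Let $Q$ be a large rectangle with sides parallel to the axes, of lengths $\asymp s^{7/8}$ and $\asymp s$. The spaces $F_0(Q)V(Q)^q$ have codimension $O(s)$ in $F_q(Q)$ for $q\leqslant2$. They form the Koszul complex of a pair $\Oo(r,n)$, $\Oo(b_1,b_2)$ as in Proposition \ref{prop:rect}. So $h(Q)\leqslant Cs$. By cutting into strips, a rectangle with both sides $\asymp s$ satisfies $h\leqslant Cs^{9/8}$. For bounded $s\geqslant1$ this is trivially true.

Two cuts through a point of the hypotenuse, with irrational coordinates and very close to the midpoint, divide the triangle into a rectangle and two triangles of about half the size. Repeat this until the triangles have size about $1$. We obtain $O(d)$ triangles of bounded size and, for each $k\leqslant\log_2d$, $O(2^k)$ rectangles with sides $\asymp2^{-k}d$. The total is at most $Cd+C\sum_k2^k(2^{-k}d)^{9/8}\leqslant Cd^{9/8}$.
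\end{proof}

\section{Moving the leading terms}\label{sec:move}

Let $\ell$ be the line $\{x=0\}$, and let $U_b$ be the image of the restriction map
$$H^1(\Pp^2,\La M(b))\to H^1(\ell,\La M(b)).$$
The family $(U_b)$ is stable under multiplication by forms, contraction with elements of $V^*$, and exterior product with global sections of twists of $\La M$.

Let $\Delta$ be the set of monomials $x^ky^az^{a'}$ of degree $d-1$. We call $k$ the \emph{row} of such a monomial. We have $V=\Pol_d\oplus V'$, where $V'$ has the basis $v_\alpha=x\alpha$, $\alpha\in\Delta$. Accordingly $M|_\ell=M_d\oplus(V'\otimes\Oo)$. Let $v_j$, $j\in J=\{1,\dots,d\}$, be the frame (\ref{eq:frame}) of $M_d(1)$. The same formula defines sections of $M(1)$ on $\Pp^2$. With $I=J\sqcup\Delta$, we have
$$H^1(\ell,\La M(b))=\bigoplus_{S\subset I}E_{|S\cap J|-b}\;v_S .$$
We use the additive order defined by
$$\varpi(x^ky^az^{a'})=(k^2,\ ka,\ a^2,\ *),\qquad \varpi(j)=(0,0,0,*),$$
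where the last entries are distinct powers of $2$. Let $U_b^S$ be the initial spaces of $U_b$. From now on, $S$ is a random subset of $I$ containing each element independently with probability $t$. Then
$$\|U_b\|=\mathbb E\dim U_b^S .$$

Removing elements from $S$ is done by contraction and does not change $b$. The next lemma adds many elements at a low cost. It uses determinantal Koszul cycles, in the spirit of the Green--Lazarsfeld construction \cite[Appendix]{Gr} and of Voisin's description of cycles as functions of several points \cite{Vo}.

\begin{lemma}\label{lem:sections}
Let $h\geqslant1$ be an integer and $T\subset\Delta$. Assume that the rows meeting $T$ all have the same parity, and that each contains at most $h$ elements of $T$. Assume also that $h-1\leqslant a\leqslant a'$ on $T$, or that $h-1\leqslant a'\leqslant a$ on $T$. Then there exist $\kappa\leqslant h+1+2|T|/h$ and $\omega\in\La^{|T|}V'$ with leading term $v_T$, such that for every $f\in\Pol_\kappa$, $f\omega$ is the restriction to $\ell$ of a section of $\La^{|T|}M(\kappa)$.
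\end{lemma}

\begin{proof}
We may assume that $T$ is not empty. Going up through the rows, gather them greedily into groups $T_0,\dots,T_{G-1}$ with at most $h$ elements each. Two consecutive groups have together more than $h$ elements, so $G\leqslant1+2|T|/h$. Let $\kappa=h+G-1$. In the case $a\leqslant a'$, attach to $T_i$ the monomials
$$x^iy^mz^{\kappa-1-i-m},\qquad0\leqslant m<|T_i| .$$
In the other case, exchange $y$ and $z$.

Each of these monomials divides each element $x^ky^az^{a'}$ of $T_i$. Indeed $i\leqslant k$ and $m\leqslant h-1\leqslant\min(a,a')$. Moreover the highest row of $T$ is at least $k+2(G-1-i)$, and its elements have degree at least $2(h-1)$ in $y,z$. So $a+a'\geqslant2(h-1)+2(G-1-i)$, and $\max(a,a')\geqslant\kappa-1-i$.

List the elements $\alpha_1,\dots,\alpha_n$ of $T$ by increasing degree in $x$, then in $y$. List the attached monomials $w_1,\dots,w_n$ in the same way, and set $g_l=\alpha_l/w_l$. For $X_0,\dots,X_n\in\C^3$, define
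\begin{equation}\label{eq:sigma}
\sigma=\det\bigl(\phi_i(X_l)\bigr)_{0\leqslant i,l\leqslant n}\;\sum_{g'}\prod_{l=1}^ng'_l(X_l),
\end{equation}
where $\phi_0=f$, $\phi_i=xw_i$ for $i\geqslant1$, and $g'$ runs over the distinct rearrangements of $(g_1,\dots,g_n)$. This polynomial has degree $\kappa$ in $X_0$. It is alternating of degree $d$ in each of $X_1,\dots,X_n$, and it vanishes when $X_1=X_0$. So it is a section of $\La^nM(\kappa)$. When $X_0$ lies over $\ell$, it equals $f(X_0)\,\omega$, where
$$\omega=\sum_{g'}(xw_1g_1')\wedge\dots\wedge(xw_ng_n').$$

It remains to see that $g'=g$ gives the largest term. We apply the rearrangement inequality to the three first entries of $\varpi$ in turn. By the parity assumption, the degree in $x$ of $g_l$ increases strictly from one row of $T$ to the next. So $\sum k^2$ is maximal exactly when each $g_l$ is matched with a $w$ of its own group. In that case the product containing $g_l$ lies in the row of $\alpha_l$. Hence $\sum ka$ is maximal exactly when each $g_l$ is matched with a $w_{l'}$ such that $\alpha_{l'}$ and $\alpha_l$ are in the same row. Finally, along a row the degree in $y$ of $w_l$ increases by steps of $1$, so that of $g_l$ does not decrease. Thus $\sum a^2$ is maximal only for $g'=g$.
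\end{proof}

Let $H$ be a power of $2$ with $d^{3/4}\leqslant H\leqslant d/8$. Split $\Delta$ into an interior and boundary layers:
\begin{align*}
\Delta^\circ&=\{\min(a,a')\geqslant H-1\},\\
\Delta_h&=\{h-1\leqslant\min(a,a')<2h-1\},\qquad h=1,2,4,\dots,H/2 .
\end{align*}
Give the length $1/h$ to the elements of $\Delta_h$, and the length $1$ to those of $J$. Since $|\Delta_h|\leqslant2hd$, the sum of the squares of the lengths is at most $5d$. We write $S\to S'$ when
\begin{enumerate}
\item the elements of $I\setminus\Delta^\circ$ on which $S$ and $S'$ differ have total length at most $H$;
\item $(S'\setminus S)\cap\Delta^\circ$ has at most $2H^2$ elements, and at most $H$ in each row.
\end{enumerate}

\begin{prop}\label{prop:move}
Assume that $S\to S'$ and $b'\geqslant b+22H$. Let $\la$ be the product of the $\la_j$ for $j\in J\cap(S\setminus S')$, and let $m=b'-b-|J\cap(S'\setminus S)|$. Then $\deg\la\leqslant H$ and
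$$\Pol_m\cdot\la\cdot U_b^S\subset U_{b'}^{S'}.$$
\end{prop}

\begin{proof}
First remove the elements of $S\setminus S'$. For $\alpha\in\Delta$, we contract with the coordinate of $x\alpha$ in the monomial basis of $V$, which leaves the leading coefficient unchanged up to sign. For $j\in J$, we contract with the evaluation at $P_j\in\ell$, which multiplies it by $\la_j$.

Then add $T=S'\setminus S$. An element $j\in J$ is added by the product with $v_j$, which increases $b$ by $1$. Split each of the sets $T\cap\Delta_h$ and $T\cap\Delta^\circ$ into four parts, according to the parity of the row and to whether $a\leqslant a'$. Lemma \ref{lem:sections} applies to each part, with $h=H$ for the interior. It multiplies the leading coefficient by an arbitrary form $f$. The total increase of $b$ is at most
$$|T\cap J|+\sum_{h<H}\Bigl(8h+\frac{2|T\cap\Delta_h|}h\Bigr)+8H+\frac{2|T\cap\Delta^\circ|}H\leqslant22H .$$
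We reach $b'$ by a last multiplication with an arbitrary binary form.
\end{proof}

We now use two standard inequalities for a product probability measure $\Pr$. The first is a form of the bounded differences inequality \cite{McD}. If the coordinates have lengths $l_i$, and two events $A,A'$ are at distance at least $u$ for the corresponding Hamming metric, then
\begin{equation}\label{eq:McD}
\Pr(A)\Pr(A')\leqslant\exp\Bigl(-\frac{u^2}{2\sum l_i^2}\Bigr).
\end{equation}
The second is the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen \cite{MOS}. Let $S'$ be obtained from $S$ by resampling each coordinate independently with probability $\tau$. If $\Pr(A)\geqslant\eta$ and $\Pr(A')\geqslant\eta$, then
\begin{equation}\label{eq:MOS}
\Pr(S\in A,\ S'\in A')\geqslant\eta^{2/(1-\sqrt{1-\tau})}\geqslant\eta^{4/\tau}.
\end{equation}

\begin{prop}\label{prop:conc}
Let $d$ be large and $\eta=\exp(-H^3/(40d^2))$. If $\Pr(A)\geqslant3\eta$, then the set of $S'$ such that $S\to S'$ for some $S\in A$ has probability at least $1-3\eta$. For any $j\in J$, the same holds inside each of the subcubes $\{j\in S\}$ and $\{j\notin S\}$, with the conditional probability.
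\end{prop}

\begin{proof}
Consider separately the cubes with coordinates in $I\setminus\Delta^\circ$ and in $\Delta^\circ$. We claim that in each of them, an event of probability at least $\eta$ reaches a set of probability at least $1-\eta$. For the first cube this follows from (\ref{eq:McD}), because $\eta^2>\exp(-H^2/(10d))$.

For the second cube, resample with $\tau=H^2/d^2$. The mean number of resampled coordinates is at most $H^2$ in total, and at most $H/8$ in each row. By the Chernoff bound, condition 2 fails with probability at most
$$e^{-H^2/3}+de^{-H}<e^{-H/10}=\eta^{4/\tau}.$$
So by (\ref{eq:MOS}), any two events of probability at least $\eta$ contain a pair satisfying condition 2. This proves the claim.

Now let $\Pr(A)\geqslant3\eta$. Let $A_1$ be the set of interior configurations over which the section of $A$ has probability at least $\eta$. Then $\Pr(A_1)\geqslant2\eta$. By moving in the first cube, we reach all but a proportion $\eta$ of the configurations above $A_1$. So for all configurations of the first cube outside a set of probability $2\eta$, we have reached at least half of the measure of $A_1$. We conclude by moving in the second cube. The proof is the same when one coordinate of $J$ is fixed.
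\end{proof}

\section{The exponential estimate}\label{sec:exp}

Call $S$ \emph{typical} if $|S\cap J|\geqslant d/2$. This fails with probability at most $e^{-cd}$. For typical $S$ and $b\leqslant B$, the space $E_{|S\cap J|-b}$ has dimension at least $d/3$. So by (\ref{eq:growth}),
\begin{equation}\label{eq:mono}
\min(\dim U_b^S,\ d/3)\ \text{ is non decreasing in } b\leqslant B .
\end{equation}
In the exact sequence
$$H^0(\ell,\La M(b))\to H^1(\La M(b-1))\to H^1(\La M(b))\to U_b\to0,$$
only atypical sets contribute to the first term when $b\leqslant B$. Furthermore $H^1(\La M(b))=0$ for $b<-d$, by (\ref{eq:koszul}). Hence for $b\leqslant B$,
\begin{equation}\label{eq:sum}
\|H^1(\La M(b))\|=\sum_{-d\leqslant b'\leqslant b}\|U_{b'}\|+O(e^{-cd}).
\end{equation}
By Proposition \ref{prop:first}, there is therefore an integer $B'\in[B/2,B]$ with
\begin{equation}\label{eq:Bprime}
\|U_{B'}\|\leqslant Cd^{1/8}.
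\end{equation}

\begin{prop}\label{prop:small}
There is an integer $b\in[B/4,B]$ such that $\|U_b\|\leqslant\exp(-cd^{1/4})$.
\end{prop}

\begin{proof}
Take $H\in[d^{3/4},2d^{3/4})$ and put $w=22H$. A quantity will be called negligible if it is $O(\exp(-cd^{1/4}))$. This is the case of the number $\eta$ of Proposition \ref{prop:conc}.

1. \emph{The initial spaces are small.} Let $0\leqslant b\leqslant B'-w$, and suppose that $\dim U_b^S\geqslant2H$ with probability at least $3\eta$. The kernel of a form of degree at most $H$ has dimension at most $H$. So Propositions \ref{prop:move}, \ref{prop:conc} and (\ref{eq:growth}) give $\dim U_{B'}^{S'}\geqslant H$ with probability at least $1/2$. This contradicts (\ref{eq:Bprime}).

Hence, outside a negligible event, $S$ is typical and $\dim U_b^S<2H$ for all $0\leqslant b\leqslant B'-w$. We call such an $S$ \emph{good}. For good $S$ and these $b$, there is a largest divisor $D_b(S)$ such that $\langle D_b(S)\rangle\subset U_b^S$. It is non decreasing in $b$, and its degree is at most $\dim U_b^S$. We claim that when $b+2H\leqslant B'-w$,
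\begin{equation}\label{eq:sandwich}
\langle D_b(S)\rangle\subset U_b^S\subset\langle D_{b+2H}(S)\rangle .
\end{equation}
Indeed let $u\in U_b^S$. The space $\Pol_{2H}\,u\subset U_{b+2H}^S$ has dimension less than $2H$, so $u$ is killed by a non zero form of degree $2H$. Thus $u$ comes from a principal part whose exact polar divisor $D$ has degree at most $2H$. Since $\Pol_{2H}$ surjects onto $H^0(\Oo_D(2H))$, we get $\Pol_{2H}\,u=\langle D\rangle$. So $D\leqslant D_{b+2H}(S)$, which proves (\ref{eq:sandwich}).

2. \emph{The divisors change only near a few values of $b$.} For $1\leqslant k\leqslant2H$ and $j\in J$, consider the events
\begin{align*}
A_k(b)&=\{\langle D\rangle\subset U_b^S\text{ for some $D$ of degree $k$ avoiding }P_1,\dots,P_d\},\\
A_{j,k}(b)&=\{\langle kP_j\rangle\subset U_b^S\}.
\end{align*}
They increase with $b$. For good $S$ and $b\leqslant B'-w$, the number of those which occur is $\deg D_b(S)$. We regard $A_{j,k}$ as two events, one in each of the subcubes $\{j\in S\}$ and $\{j\notin S\}$, measured with the conditional probability.

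Define the threshold of an event as the least $b\geqslant0$ at which its probability is at least $3\eta$. By Proposition \ref{prop:move}, if $S\to S'$ and $S\in A_k(b)$, then $S'\in A_k(b+w)$, because $\la$ does not vanish on $D$. The same holds for $A_{j,k}$ when $S$ and $S'$ are in the same subcube. So by Proposition \ref{prop:conc}, an event with threshold $\theta$ has probability at least $1-3\eta$ for $b\geqslant\theta+w$.

In particular, each event with threshold at most $B'-2w$ contributes at least $\ep/2$ to the expectation of $\deg D_{B'-w}(S)$ over the good sets. By (\ref{eq:mono}) and (\ref{eq:Bprime}), there are at most $Cd^{1/8}$ such events. As $d^{1/8}w=o(d)$, we can choose $b\in[B'/2,B'-3w]$ so that $[b-w,b+w]$ contains no threshold.

There are $O(d^2)$ events in all. So outside a negligible set, none of them changes between $b$ and $b+w$, and the divisors $D_{b'}(S)$, $b\leqslant b'\leqslant b+w$, are all equal to one divisor $D(S)$. By (\ref{eq:sandwich}), we then have
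$$U_b^S=\langle D(S)\rangle,\qquad U_{b+1}^S=\langle D(S)\rangle .$$

3. \emph{Symmetry.} Choose a binary linear form whose zero avoids the finitely many divisors $D(S)$. It maps $U_b^S$ bijectively onto $U_{b+1}^S$ outside a negligible set. Its rank on $(U_b)_p$ is at least the sum of its ranks on the initial spaces with $|S|=p$. Let $\zeta_p$ be the sum of the dimensions of the kernel and the cokernel of the multiplication $(U_b)_p\to(U_{b+1})_p$. Since all the initial spaces have dimension at most $d$, the sum $\sum_pt^p(1-t)^{N-1-p}\zeta_p$ is negligible.

The group $GL_2$ of the variables $y,z$ acts on $U_b$ and $U_{b+1}$, compatibly with multiplication. So $\zeta_p$ is the same for every non zero linear form, in particular for $y$ and for $z$. Consider the one-parameter subgroup for which $y$ and $z$ have weights $1$ and $-1$. Let $u_k$ and $u_k'$ be the multiplicities of the weight $k$ in $(U_b)_p$ and $(U_{b+1})_p$. Then
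$$\sum_k|u_k-u'_{k+1}|\leqslant\zeta_p,\qquad\sum_k|u_{k+2}-u'_{k+1}|\leqslant\zeta_p .$$
Hence $\sum_k|u_k-u_{k+2}|\leqslant2\zeta_p$, and so $u_k\leqslant2\zeta_p$ for all $k$. The weights which occur are $O(d^3)$. Thus $\dim(U_b)_p\leqslant Cd^3\zeta_p$, and $\|U_b\|$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:H1}]
Let $b_*$ be given by Proposition \ref{prop:small}. We now take for $H$ the largest power of $2$ such that $22H\leqslant b_*$. Then $H\geqslant cd$, so the number $\eta$ of Proposition \ref{prop:conc} is at most $e^{-cd}$. We claim that
$$\Pr(U_0^S\neq0)<3\eta .$$

Suppose not. Then with probability at least $1/2$, $S'$ is typical and there is a set $S\to S'$ together with a non zero $u\in U_0^S$. Let $\la$ be as in Proposition \ref{prop:move}. If $\la u\neq0$, then $U_{b_*}^{S'}\neq0$ by (\ref{eq:growth}). If $\la u=0$, then $u$ is a sum of vectors of the lines $\langle P_j\rangle$, $j\in J\cap(S\setminus S')$. Choose $j$ whose vector is not zero. Then $(\la/\la_j)u\neq0$. Since $S\to S'\cup\{j\}$, we get $U_{b_*}^{S'\cup\{j\}}\neq0$.

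Because $t\geqslant1/2$, adding an element does not decrease the probability of a subset. So $\Pr(U_{b_*}^S\neq0)\geqslant1/(2d+2)$. This contradicts Proposition \ref{prop:small}, and the claim follows.

By (\ref{eq:mono}), for typical $S$ and $b\leqslant0$, the space $U_b^S$ vanishes whenever $U_0^S$ does. For $-d\leqslant b\leqslant0$, it always has dimension at most $2d$. So (\ref{eq:sum}) gives
$$\|H^1(\La M(b))\|\leqslant e^{-cd},\qquad b\leqslant0,$$
uniformly in $t$. It remains to choose $t=p/(N-1)$, for which $\binom{N-1}pt^p(1-t)^{N-1-p}\geqslant1/N$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By (\ref{eq:koszul}) and (\ref{eq:wedge}),
$$k_{p,1}=h^1(\La^{p+1}M),\qquad k_{p-1,2}=h^1(\La^pM(d))=h^2(\La^{p+1}M).$$
The bundle $M$ has rank $N-1$ and determinant $\Oo(-d)$. So Serre duality and (\ref{eq:wedge}) give
$$k_{p-1,2}=h^0\bigl(\La^{N-2-p}M(d-3)\bigr)=h^1\bigl(\La^{N-1-p}M(-3)\bigr).$$
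Theorem \ref{theo:H1}, with $\ep/2$ instead of $\ep$, now bounds $k_{p,1}$ for $p>N/2$ and $k_{p-1,2}$ for $p<N/2$. By (\ref{eq:chi}), these are the smaller of the two numbers.

For the lower bounds, consider the matrix with columns $(y\alpha,z\alpha)$, $\alpha\in\Delta$. It is $1$-generic with $N-d-1$ columns, and its $2\times2$ minors vanish on the Veronese surface. So the Eagon--Northcott complex of these minors injects into the linear strand of $R$, cf.\ \cite[Chapter 8]{Ei}, and
$$k_{p,1}\geqslant p\binom{N-d-1}{p+1}.$$
Next fix a non zero cubic form $g$ and let $n=N-2-p$. As for (\ref{eq:sigma}), the formula $\det(\phi_i(X_l))\prod_{l=1}^ng(X_l)$ defines an injection of $\La^{n+1}H^0(\Oo(d-3))$ into $H^0(\La^nM(d-3))$. Hence
$$k_{p-1,2}\geqslant\binom{N-3d}{N-1-p}.$$
Both binomial coefficients are obtained from $\binom Np$ by multiplying by $O(d)$ factors, each at least $\ep/2$ for large $d$. So they are at least $e^{-Cd}\binom Np$.
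\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BS}]
By the Herzog--K\"uhl formula, the normalised pure table with gaps $1$ and $u$ has, in degree $p+1$, the entry
$$\gamma_p\,|u-p-1|,\qquad\text{where }\gamma_p=\frac{d^2\,p}{(N-1)(N-2)}\binom{N-1}{p+1}.$$
This entry lies in the row $q=1$ if $p+1<u$, and in the row $q=2$ if $p+1>u$. Therefore
$$k_{p,1}=\gamma_p\sum_u\mu_d(u)(u-p-1)_+,\qquad k_{p-1,2}=\gamma_p\sum_u\mu_d(u)(p+1-u)_+ .$$
When $p/N$ stays in a compact subset of $(0,1)$, we have $\gamma_p\asymp\binom Np$. The upper bound follows from Theorem \ref{theo:main} with $p=\lfloor(1/2\pm\ep/2)N\rfloor$, and the lower bound from the same theorem with $p=\lceil(1/2+\ep)N\rceil$.
\end{proof}

\end{document}
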